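\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Yc}{\mathcal Y}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf On irreducibility of tensor products of evaluation
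modules and primitive ideals of $\U(\gl_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any simple $\gl_n$-module $M$, of finite or infinite dimension, is a module
over the Yangian $\Y(\gl_n)$. We determine when the tensor product of $M$
with finite-dimensional evaluation modules is irreducible. No assumption
is made on $M$. The answer depends only on the annihilator of $M$ and is
expressed in terms of decreasing subsequences of the word which
labels this primitive ideal. We also find all tensor products of primitive
quotients of $\U(\gl_n)$ onto which the Yangian maps surjectively.
\end{abstract}

\section{Introduction}
\label{sec:int}

The evaluation homomorphism $\Y(\gl_n)\to\U(\gl_n)$ and the coproduct
of the Yangian $\Y(\gl_n)$ turn every tensor product of simple $\gl_n$-modules
\begin{equation}\label{ten}
M_1\ot\cdots\ot M_k
\end{equation}
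into a Yangian module. When this module is irreducible, one obtains a simple
module on which the action of all generators is known explicitly.

For finite-dimensional factors the irreducibility problem is solved.
The case $n=2$ goes back to Tarasov~\cite{t}. Nazarov and Tarasov~\cite{nt}
reduced the general case to that of two factors, and Molev~\cite{m:ic} showed
that two factors are governed by a non-crossing condition on the shifted highest
weights; see also Leclerc, Nazarov and Thibon~\cite{lnt}. The same criterion
for the quantum affine algebra was proved by Molev, Tolstoy and
Zhang~\cite{mtz}. Later work went beyond evaluation modules.
Hernandez~\cite{h} proved the reduction to two factors for all simple
finite-dimensional modules. Kang, Kashiwara, Kim and Oh~\cite{kkko} proved that
a product of two such modules has a simple head and a simple socle if one of them
has an irreducible tensor square. Lapid and M\'\i nguez~\cite{lm}
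found a combinatorial criterion, in the language of $p$-adic groups,
when one factor is a ladder representation. Recently, Cao, Fujita and
Murakami~\cite{cfm} expressed the pole orders of $R$-matrices through
$q$-characters when one factor corresponds to a cluster monomial.

Less is known about infinite-dimensional factors, and the results we are aware of
concern highest weight modules. The category $\mathcal O$ was studied
by Brundan and Kleshchev~\cite{bk} and, in connection with $R$-matrices,
by Hernandez and Zhang~\cite{hz}. Futorny, Ramirez and Zhang~\cite{frz}
obtained sufficient conditions for the irreducibility of \eqref{ten} for certain
highest weight modules with Gelfand--Tsetlin bases.
A general simple $\gl_n$-module, however, has no weight vectors and no character.
Neither singular vectors nor Grothendieck rings are then available.

In this paper we solve the problem for the products \eqref{ten} in which one
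factor is an {\it arbitrary\/} simple module and the others are
finite-dimensional (Theorems~\ref{thm:main} and~\ref{thm:many}).
It turns out that irreducibility depends only on the annihilators of the factors.
A primitive ideal of $\U(\gl_n)$ is labelled by a word of $n$ complex numbers,
and the criterion asks that this word split into decreasing subsequences which
satisfy the weak separation condition of Leclerc and Zelevinsky~\cite{lz}.
The theorem of \cite{m:ic} is the special case of a decreasing word, and it
receives a new proof. We also determine all collections of primitive ideals
for which the homomorphism
\begin{equation}\label{hom}
\Y(\gl_n)\to\U(\gl_n)/I_1\ot\cdots\ot\U(\gl_n)/I_k
\end{equation}
is surjective. If several factors in \eqref{ten} are infinite-dimensional, we
reduce the problem to the product of those factors alone. We do not decide the
irreducibility of that product; it is not determined by the annihilators
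(Remark~\ref{rem:two}). We work with the Yangian, where the classical theory of
primitive ideals applies, and do not treat the quantum affine algebra.

The proof rests on the matrices over $\U(\gl_n)$ whose traces are the quantum
immanants of Okounkov~\cite{o} and Nazarov~\cite{n}. They depend polynomially on
a parameter, and we compute the greatest common divisor of their entries modulo
any primitive ideal (Theorem~\ref{thm:gcd}). Together with the central character,
these polynomials separate all primitive ideals. Invariants of the same kind which
separate the completely prime ones are discussed by Protsak~\cite[Section~8]{p},
following Oshima~\cite{os}. Two of our tools are adapted from earlier work.
The first is the matrix coefficient of an $R$-matrix at a highest vector;
cf.~\cite{fr}. The resulting formula for the order of vanishing is a counterpart of
the formula of \cite{cfm}. The second is the solution of the inverse problem
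by Kitanine, Maillet and Terras~\cite{kmt}, used as in \cite{nt} and \cite{kkko}.

\section{Yangians and evaluation modules}
\label{sec:yem}

Let $n\geq 2$ and $\U=\U(\gl_n)$. We write $E_{ij}$ for the standard basis of
$\gl_n$ and $e_{ij}$ for the matrix units of $\End\C^n$, and we put
$E=\sum e_{ij}\ot E_{ij}$. The image of this matrix in a $\gl_n$-module $M$
is denoted by $E^M$. Our reference for the Yangian is \cite{m:yc}.

The algebra $\Y(\gl_n)$ is generated by the coefficients of the series
$t_{ij}(v)=\delta_{ij}+\sum_{r\geq1}t_{ij}^{(r)}v^{-r}$.
The matrix $T(v)=\sum e_{ij}\ot t_{ij}(v)$ satisfies
\begin{equation}\label{rtt}
R_{12}(v-w)\,T_1(v)\,T_2(w)=T_2(w)\,T_1(v)\,R_{12}(v-w),
\qquad R(z)=1-P/z,
\end{equation}
where $P$ is the flip of two tensor factors. The coproduct is
$\Delta\, t_{ij}(v)=\sum_s t_{is}(v)\ot t_{sj}(v)$, and the evaluation homomorphism
is $T(v)\mapsto 1+E/v$. Thus $v^kT(v)$ acts in \eqref{ten} as
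\begin{equation}\label{mon}
(v+E^{M_1})\cdots(v+E^{M_k}).
\end{equation}
The same formula defines \eqref{hom}. For $u\in\C$, let $M(u)$ be the twist of $M$
by the automorphism $E\mapsto E+u$. Since we allow all simple modules, these twists
make separate evaluation parameters unnecessary.

For complex numbers we write $x\leq y$ if $y-x$ is a nonnegative integer.
Let $L(\la)$ be the simple module with the highest weight $\la\in\C^n$, and set
\[
l=(l_1,\dots,l_n),\qquad l_i=\la_i-i+1.
\]
We regard $l$ as a word with letters $l_i$. By Duflo's theorem~\cite{d}, for every
simple $\gl_n$-module $M$ there is a weight $\la$ with $\Ann M=\Ann L(\la)$.
We then call $l$ a {\it word of\/} $M$. By Joseph's theorem~\cite{j}
(see also \cite[Section~1]{b}), two words give the same ideal if and only if,
for each class in $\C/\ZZ$, their subwords formed by the letters of this class have
the same Schensted insertion tableau. Here the rows of a tableau increase weakly.

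Let $F=L(\mu)$ be finite-dimensional and put
\[
B=\{b_1>\dots>b_n\},\qquad b_i=\mu_i-i+1.
\]
Denote by $l_B$ the subword of $l$ formed by the letters which lie in $b_1+\ZZ$.
A {\it decreasing\/} subsequence always means a strictly decreasing one.
We use the same symbol for such a subsequence and for its set of letters.
Following \cite{lz}, we say that a set $C\subset b_1+\ZZ$ with $|C|\leq n$ is
{\it weakly separated\/} from $B$ if at least one of the following holds:
\begin{itemize}
\item[(a)] no element of $C\setminus B$ lies between two elements of $B\setminus C$;
\item[(b)] $|C|=n$, and no element of $B\setminus C$ lies between two elements
of $C\setminus B$.
\end{itemize}
For $|C|=n$ this is the non-crossing condition of \cite{m:ic} and \cite{mtz}.

The criterion also has a numerical form. Let $G^+(l,B)$ be the greatest total length
of $n$ disjoint weakly increasing subsequences of $l_B$, possibly empty, such that
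all letters of the $j$-th subsequence are $\leq b_j$. Define $G^-(l,B)$ in the same
way with the condition $\geq b_j$. Set
\begin{equation}\label{defd}
d(l,B)=G^+(l,B)+G^-(l,B)-t-t_0,
\end{equation}
where $t$ is the length of $l_B$ and $t_0$ is the number of indices $i$
with $l_i\in B$.

\begin{thm}\label{thm:main}
Let $M$ be any simple $\gl_n$-module, let $l$ be any word of $M$, and let $F$
be as above. The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The $\Y(\gl_n)$-module $M\ot F$ is irreducible.
\item[\rm(ii)] The $\Y(\gl_n)$-module $F\ot M$ is irreducible.
\item[\rm(iii)] The word $l_B$ can be partitioned into decreasing subsequences,
each of which is weakly separated from $B$.
\item[\rm(iv)] $d(l,B)=0$.
\end{itemize}
Whether or not these conditions hold, $F\ot M$ has a smallest nonzero submodule
and a largest proper submodule.
\end{thm}

We say that $F$ is {\it separated\/} from $M$ if the conditions (i)--(iv) hold.

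\begin{thm}\label{thm:many}
Let $M_1,\dots,M_k$ be simple $\gl_n$-modules and $I_j=\Ann M_j$.
\begin{itemize}
\item[\rm(i)] The module \eqref{ten} is irreducible if and only if each
finite-dimensional factor is separated from every other factor, and the product
of the infinite-dimensional factors, taken in the given order, is irreducible.
The last condition is automatic if there is at most one such factor.
\item[\rm(ii)] The homomorphism \eqref{hom} is surjective if and only if each
finite-dimensional factor is separated from every other factor, and at most one
factor is infinite-dimensional.
\end{itemize}
\end{thm}

\begin{example}
Suppose that $\Ann M$ is a minimal primitive ideal. Then $l_B$ may be taken to be
weakly increasing, and its decreasing subsequences are single letters.
So $M\ot F$ is reducible precisely when $b_n<l_i<b_1$ and $l_i\notin B$ for some $i$.

In general, the central character and the Gelfand--Kirillov dimension of
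$\U/\Ann M$ do not suffice. Let $n=3$ and $B=\{4,2,0\}$. The words $(4,3,5)$ and
$(3,5,4)$ have the same letters and tableaux of the same shape. The first splits into
$(4,3)$ and $(5)$ and gives irreducible products. In the second the letter $3$
must form a subsequence by itself, so the products are reducible.
\end{example}

Sections~\ref{sec:io} and~\ref{sec:qm} construct intertwining operators with
entries in $\U/\Ann M$ and compute their matrix coefficients at a highest vector.
Section~\ref{sec:gt} contains the combinatorics, and both theorems are proved
in Section~\ref{sec:proof}.

\section{Intertwining operators}
\label{sec:io}

We identify the vector spaces $M\ot F$ and $F\ot M$ by the flip. By \eqref{mon},
an operator $\psi$ on this space is a $\Y(\gl_n)$-homomorphism $M\ot F\to F\ot M$
if and only if
\begin{equation}\label{inter}
(v+E^F)(v+E^M)\,\psi=\psi\,(v+E^M)(v+E^F).
\end{equation}
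The coefficient of $v$ shows that such an operator commutes with the diagonal
action of $\gl_n$.

Let $\nu=(\nu_1,\dots,\nu_n)$ be a partition of $N\geq0$ with $\nu_n=0$. Fix a
standard tableau of shape $\nu$, and let $c_s$ be the content of its box with the
entry $s$. Let $\Ec$ be the corresponding primitive idempotent of $\C[\Sym_N]$
in Young's seminormal form, acting in $(\C^n)^{\ot N}$. Let $E_{ij}$ act in each
copy of $\C^n$ as $-e_{ji}$. Then the image $W$ of $\Ec$ is isomorphic to
$L(-\nu_n,\dots,-\nu_1)$. Every finite-dimensional simple module has the form
\begin{equation}\label{FW}
F=W(a),\qquad a=b_1,\qquad \nu_i=\mu_1-\mu_{n+1-i}.
\end{equation}

The fusion procedure and \eqref{rtt} give the well-known identity
\begin{equation}\label{fus}
\Ec\,T_1(w+c_1)\cdots T_N(w+c_N)=T_N(w+c_N)\cdots T_1(w+c_1)\,\Ec;
\end{equation}
see \cite{c} and \cite[Sections~6.4 and~7.4]{m:yc}. Apply the evaluation
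homomorphism to it. We see that the following restriction is well defined:
\[
S(u)=(E_N+c_N-u)\cdots(E_1+c_1-u)\big|_W\in\End W\ot\U[u].
\]
This polynomial has the leading term $(-u)^N$.

\begin{prop}\label{prop:S}
For any $\gl_n$-module $M$ and any $u\in\C$, the operator $S(u)$ is a homomorphism
$M\ot W(u)\to W(u)\ot M$.
\end{prop}

\begin{proof}
Add a copy of $\C^n$ with the label $0$ and set
$Q(z)=R_{01}(z-c_1)\cdots R_{0N}(z-c_N)$. We have
\begin{equation}\label{jm}
Q(z)\,\Ec=\Big(1-\frac{P_{01}+\dots+P_{0N}}{z}\Big)\,\Ec.
\end{equation}
This follows by induction on $N$. Indeed, $\Ec=\Ec'\Ec$, where $\Ec'$ is the
idempotent of the tableau with $N$ removed, $\Ec'$ commutes with $P_{0N}$, and
\[
(P_{01}+\dots+P_{0,N-1})\,P_{0N}\,\Ec
=P_{0N}\,(P_{1N}+\dots+P_{N-1,N})\,\Ec=c_N\,P_{0N}\,\Ec .
\]
By \eqref{jm}, $Q(z)$ acts in $\C^n\ot W$ as $(z+E^W)/z$.
Using \eqref{rtt} $N$ times, we get
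\[
Q(v+u)\,T_0(v)\,T_N(c_N-u)\cdots T_1(c_1-u)
=T_N(c_N-u)\cdots T_1(c_1-u)\,T_0(v)\,Q(v+u).
\]
Replace $T(w)$ by $w+E^M$ and restrict to $W$. This gives \eqref{inter}
for $F=W(u)$.
\end{proof}

Now let $M$ be simple, $I=\Ann M$ and $A=\U/I$. Expand the image of $S(u)$ in a
basis of $\End W\ot A$, and let $q_{\nu,I}(u)\in\C[u]$ be the monic greatest
common divisor of the coefficients. For $F$ as in \eqref{FW}, put
\begin{equation}\label{Phi}
\Phi(u)=\frac{S(u+a)}{q_{\nu,I}(u+a)}\in\End F\ot A[u].
\end{equation}
This polynomial does not vanish at any $u\in\C$. Since $M$ is a faithful
$A$-module, $\Phi(u)$ is a nonzero homomorphism $M\ot F(u)\to F(u)\ot M$ for every $u$.

To obtain operators in the other direction, use the automorphism
$\omega:E_{ij}\mapsto -E_{n+1-j,\,n+1-i}$ of $\gl_n$. It takes $E$ to $-E^\tau$,
where $\tau$ is the transposition in the antidiagonal. The entries of $E^M$ commute
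with those of $E^F$, so $\tau$ reverses the products in \eqref{inter}.
Applying $\tau$ and $v\mapsto-v$, we see that an operator which is a homomorphism
$M^\omega\ot F^\omega\to F^\omega\ot M^\omega$ is also a homomorphism
$F\ot M\to M\ot F$. Let $\Phi^\omega(u)$ be the polynomial \eqref{Phi} for the pair
$M^\omega,F^\omega$. Then
\[
\Psi(u)=\Phi^\omega(-u)\in\End F\ot A[u]
\]
is a nonzero homomorphism $F(u)\ot M\to M\ot F(u)$ for every $u$.
Both $\Phi(u)$ and $\Psi(u)$ depend on $M$ only through $I$.

Note that $L(\la)^\omega\simeq L(-\la_n,\dots,-\la_1)$, with the same highest vector.
Thus $\omega$ reverses the words $l$ and $(b_1,\dots,b_n)$ and replaces each letter
$x$ by $1-n-x$. In particular, it interchanges $G^+$ and $G^-$.

\section{Quantum minor relations}
\label{sec:qm}

To compute $q_{\nu,I}(u)$ we may replace $M$ by $L(\la)$. Let $\xi$ be its highest
vector, and let $\xi^*$ be the linear form which equals $1$ on $\xi$ and vanishes on
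the other weight spaces. For an operator $\psi$ on $F\ot L(\la)$ define
$\langle\psi\rangle\in\End F$ by
\[
\langle\psi\rangle f=(1\ot\xi^*)\,\psi(f\ot\xi).
\]

\begin{lem}\label{lem:inj}
If $\psi$ commutes with $\gl_n$ and $\langle\psi\rangle=0$, then $\psi=0$.
\end{lem}

\begin{proof}
The subspace $F\ot\xi$ generates the $\gl_n$-module $F\ot L(\la)$.
So if $\psi\ne0$, the finite-dimensional space $X=\psi(F\ot\xi)$ is nonzero.
It is stable under the $E_{ij}$ with $i<j$. Let $\kappa$ be maximal among the weights
for which the projection of $X$ to $F\ot L(\la)_\kappa$ is nonzero. By maximality,
this projection is annihilated by all $1\ot E_{ij}$ with $i<j$. Since $L(\la)$ is
simple, $\kappa=\la$. This means that $\langle\psi\rangle\ne0$.
\end{proof}

For $C=\{i_1<\dots<i_m\}$ and $D=\{j_1<\dots<j_m\}$, the quantum minor is
\[
t^{C}_{D}(v)=\sum_{\sigma\in\Sym_m}\sgn\sigma\cdot
t_{i_{\sigma(1)}j_1}(v)\cdots t_{i_{\sigma(m)}j_m}(v-m+1).
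\]
It has the weight $\ve_C-\ve_D$, where $\ve_C=\ve_{i_1}+\dots+\ve_{i_m}$, and
\begin{equation}\label{delta}
\Delta\,t^C_D(v)=\sum_{|K|=m}t^C_K(v)\ot t^K_D(v);
\end{equation}
see \cite[Section~1.6]{m:yc}. In evaluation modules and their products we use the
minors of the polynomial matrices \eqref{mon}. For $m<n$ write $[m]=\{1,\dots,m\}$
and $[m]'=\{1,\dots,m-1,m+1\}$, and put
\[
\mathcal A_m(v)=t^{[m]}_{[m]}(v),\qquad
\mathcal B_m(v)=t^{[m]}_{[m]'}(v)=[\mathcal A_m(v),E_{m,m+1}].
\]

We write Gelfand--Tsetlin patterns for $F$ in shifted coordinates. So a
{\it pattern\/} $\La$ consists of the rows $x_{m1}>\dots>x_{mm}$, $1\leq m\leq n$,
where
\begin{equation}\label{betw}
x_{ni}=b_i,\qquad x_{mi}\geq x_{m-1,i}>x_{m,i+1}.
\end{equation}
Let $\La^0$ be the pattern with $x_{mi}=b_i$ for all $m$ and $i$. We need the
following facts about the Gelfand--Tsetlin basis $\{\xi_\La\}$ of $F$
\cite[Section~5.4]{m:yc}. The highest vector is $\xi_{\La^0}$. The operator
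$\mathcal A_m(v)$ acts on $\xi_\La$ by $\prod_i(v+x_{mi})$. The matrix element of
$E_{m,m+1}$ from $\La$ to $\La'$ is nonzero precisely when $\La'$ is obtained from
$\La$ by increasing one entry of the $m$-th row by $1$. Every pattern can be brought
to $\La^0$ by such steps.

\begin{lem}\label{lem:diag}
Let $\psi:L(\la)\ot F\to F\ot L(\la)$ be a $\Y(\gl_n)$-homomorphism. Then
$\langle\psi\rangle\,\xi_\La=r_\La\,\xi_\La$ for some $r_\La\in\C$. Suppose that no
letter of $l$ lies in $b_1+\ZZ$. If the pattern $\La'$ is obtained from $\La$ by
replacing an entry $x$ of the $m$-th row with $x+1$, then
\begin{equation}\label{ratio}
(l_m-x-1)\,r_{\La'}=(l_{m+1}-x)\,r_\La .
\end{equation}
\end{lem}

\begin{proof}
The minors $t^{[m]}_{[m]}(v)$ and $t^{[m]'}_{[m]'}(v)$ act on $\xi$ by
\[
\alpha(v)=(v+l_m)\prod_{i<m}(v+l_i)\qquad\text{and}\qquad
\alpha'(v)=(v+l_{m+1}+1)\prod_{i<m}(v+l_i),
\]
respectively. For weight reasons, $t^{[m]}_K(v)\,\xi=0$ if $K\ne[m]$. So by
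\eqref{delta}, in $L(\la)\ot F$ we have
\[
t^{[m]}_D(v)\,(\xi\ot f)=\alpha(v)\,\xi\ot t^{[m]}_D(v)f.
\]
On the other hand, $\xi^*\circ t^K_D(v)=0$ unless $\ve_K-\ve_D$ is a sum of positive
roots or zero. For $D=[m]$ this leaves only $K=[m]$, and for $D=[m]'$ it leaves
$K=[m]$ and $K=[m]'$. Now apply $1\ot\xi^*$ to the equality
$\psi\,t^{[m]}_D(v)(\xi\ot f)=t^{[m]}_D(v)\,\psi(\xi\ot f)$.

For $D=[m]$ we find that $\langle\psi\rangle$ commutes with $\mathcal A_m(v)$. These
operators have a simple joint spectrum in $F$, so $\langle\psi\rangle$ is diagonal.
For $D=[m]'$ we find
\[
\alpha(v)\,\langle\psi\rangle\,\mathcal B_m(v)
=\alpha'(v)\,\mathcal B_m(v)\,\langle\psi\rangle+\mathcal A_m(v)\,\rho(v)
\]
for some $\rho(v)\in(\End F)[v]$. Take the matrix element from $\La$ to $\La'$ at
$v=-x-1$. The last term vanishes, since $x+1$ is an entry of the $m$-th row of $\La'$.
If $x=x_{mi}$, the matrix element of $\mathcal B_m(-x-1)$ is that of $E_{m,m+1}$
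multiplied by $\prod_{j\ne i}(x_{mj}-x-1)$. It is nonzero, because the entries in a
row of $\La'$ are distinct. Hence $\alpha(-x-1)\,r_{\La'}=\alpha'(-x-1)\,r_\La$.
The common factors $l_j-x-1$ with $j<m$ are nonzero by assumption,
and \eqref{ratio} follows.
\end{proof}

The {\it height function\/} of a pattern is defined for $0\leq m\leq n$ and
$c\in b_1+\ZZ$ by
\[
h_m(c)=\#\{i\ |\ x_{mi}\geq c\}.
\]
Put $\beta(c)=\#\{b\in B\ |\ b\geq c\}$. The conditions \eqref{betw} translate into
\begin{equation}\label{height}
\begin{gathered}
h_0=0,\qquad h_n=\beta,\\
h_{m-1}(c)\leq h_m(c),\qquad h_m(c+1)\leq h_m(c),\qquad
h_m(c)\leq h_{m-1}(c+1)+1.
\end{gathered}
\end{equation}
Conversely, every integer-valued solution of \eqref{height} comes from a pattern.
Indeed, the inequalities imply that $h_m$ decreases by steps of at most $1$, from
the value $m$ for $c\ll b_1$ to the value $0$ for $c\gg b_1$. Set
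\[
\vp_m(c)=h_m(c)-h_{m-1}(c+1)\in\{0,1\}.
\]
It vanishes for $c>b_1$ and equals $1$ for $c\ll b_1$.

Consider the module $W$, for which $b_1=0$. For its pattern $\La$ define
\[
\Gamma_m(\La)=\{c\leq0\ |\ \vp_m(c)=0\},\qquad
p_\La(u)=\prod_{m=1}^n\ \prod_{c\in\Gamma_m(\La)}(l_m-c-u).
\]

\begin{prop}\label{prop:eig}
For every $\la$ we have $\langle S(u)\rangle\,\xi_\La=p_\La(u)\,\xi_\La$.
If $I=\Ann L(\la)$, then $q_{\nu,I}(u)$ is the greatest common divisor of the
polynomials $p_\La(u)$.
\end{prop}

\begin{proof}
The patterns for $W(u)$ are those for $W$ with $u$ added to all entries.
By Proposition~\ref{prop:S} and Lemma~\ref{lem:diag}, $\langle S(u)\rangle$ is diagonal.
Its entries $r_\La$ are polynomials in $u$ and $\la$ with the leading term
$(-u)^N$ in $u$.

Summing $1-\vp_m(c)$ over $c\leq0$ gives
\[
|\Gamma_m(\La)|=\sum_i x_{m-1,i}-\sum_i x_{mi}-m+1,
\]
which is the eigenvalue of $-E_{mm}$ on $\xi_\La$. So $p_\La$ also has the leading
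term $(-u)^N$. Moreover, since $\nu_n=0$, for each $m$ the module $W$ has a weight
whose $m$-th coordinate is zero, and hence a pattern with $\Gamma_m=\emptyset$.
Therefore the $p_\La$ have no common factor in $\C[u,\la]$.

If an entry $x$ of the $m$-th row is replaced with $x+1$, then $h_m(x+1)$ increases
by $1$ and the other values of $h$ do not change. So $\Gamma_m$ loses $x+1$ and
$\Gamma_{m+1}$ gains $x$, whence
\[
(l_m-x-u-1)\,p_{\La'}=(l_{m+1}-x-u)\,p_\La.
\]
By \eqref{ratio}, the $r_\La$ satisfy the same relations on a Zariski dense set of
pairs $(u,\la)$. Thus the rational function $r_\La/p_\La$ does not depend on $\La$.
It is a polynomial, because the $p_\La$ have no common factor, and the leading terms
show that it equals $1$.

Now fix $\la$ and $a\in\C$. The first nonzero coefficient of the Taylor expansion of
$S(u)\in\End W\ot A[u]$ at $u=a$ is a nonzero operator on $W\ot L(\la)$ which commutes
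with $\gl_n$. By Lemma~\ref{lem:inj}, $S(u)$ and $\langle S(u)\rangle$ vanish at $a$
to the same order. This proves the second statement.
\end{proof}

\begin{cor}\label{cor:unit}
In $\End F\ot A[u]$ we have $\Psi(u)\Phi(u)=\Phi(u)\Psi(u)=\delta(u)$, where
$\delta(u)\in\C[u]$ is the product of the eigenvalues of $\Phi(u)$ and $\Psi(u)$ on
the vector $\xi_{\La^0}\ot\xi$.
\end{cor}

\begin{proof}
For all but countably many $u$, no letter of $l$ lies in $b_1+u+\ZZ$, and $\Phi(u)$
is invertible on each weight space of $F\ot L(\la)$, as its leading coefficient is
$\pm1$. For such $u$, Lemmas~\ref{lem:inj} and~\ref{lem:diag} show that every
homomorphism $L(\la)\ot F(u)\to F(u)\ot L(\la)$ is a multiple of $\Phi(u)$. This
applies to $\Phi(u)\Psi(u)\Phi(u)$, so both products are the same scalar. The scalar
is found on the vector $\xi_{\La^0}\ot\xi$, which spans its weight space.
The identities extend to all $u$, since they are polynomial.
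\end{proof}

\section{Gelfand--Tsetlin patterns and monotone subsequences}
\label{sec:gt}

For a pattern $\La$ with the top row $B$, set
\[
\vp(\La)=\sum_{m:\ l_m\in\, b_1+\ZZ}\vp_m(l_m).
\]
Identify the patterns for $F=W(a)$ with those for $W$. By the definition of $p_\La$,
\begin{equation}\label{ord}
\operatorname{ord}_{u=a}p_\La(u)=\#\{m\ |\ l_m\leq b_1\}-\vp(\La).
\end{equation}
So we have to maximize $\vp(\La)$.

Call a set $J$ of positions of $l_B$ {\it admissible\/} if each decreasing
subsequence with positions in $J$ and with the last letter $c$ has length at most
$\beta(c)$. Then
\begin{equation}\label{adm}
G^+(l,B)=\max\{\,|J|\ :\ J\text{ is admissible}\,\}.
\end{equation}
Indeed, a union of subsequences as in the definition of $G^+$ is admissible: a
decreasing subsequence meets each of them at most once, and meets the $j$-th one only
if $b_j\geq c$. Conversely, let $J$ be admissible. Label $m\in J$ by the greatest
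length $j$ of a decreasing subsequence in $J$ which ends at $m$. Then
$j\leq\beta(l_m)$, that is, $l_m\leq b_j$. The positions with the same label form a
weakly increasing subsequence.

\begin{lem}\label{lem:max}
The maximum of $\vp(\La)$ over all patterns equals $G^+(l,B)$.
\end{lem}

\begin{proof}
Given $\La$, let $J=\{m\ |\ \vp_m(l_m)=1\}$. Take positions $m_1<\dots<m_k$ in $J$
with the letters $y_1>\dots>y_k$. For $j>1$ we have
\[
h_{m_j}(y_j)=h_{m_j-1}(y_j+1)+1\geq h_{m_{j-1}}(y_{j-1})+1 .
\]
As $h_{m_1}(y_1)\geq1$, it follows that
\begin{equation}\label{chain}
k\leq h_{m_k}(y_k)\leq\beta(y_k).
\end{equation}
So $J$ is admissible and $\vp(\La)\leq G^+(l,B)$.

Now let $J$ be any admissible set. The function
\[
g_m(c)=\max\{0,\ \beta(c-n+m)-n+m\}
\]
satisfies \eqref{height}. Define $h_m(c)$ as the maximum of $g_m(c)$ and of the
numbers
\begin{equation}\label{cand}
g_{m_1-1}(y_1+1)+k,
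\end{equation}
taken over all nonempty decreasing subsequences $y_1>\dots>y_k$ with the positions
$m_1<\dots<m_k$ in $J$, such that $m_k\leq m$ and $y_k\geq c$.

We check \eqref{height} for $h$. The two monotonicity conditions and $h_0=0$ are
clear. The number \eqref{cand} is at most $h_{m-1}(c+1)+1$: for $k>1$ drop the last
letter, and for $k=1$ use the monotonicity of $g$. To obtain $h_n=\beta$, we must show
that \eqref{cand} does not exceed $\beta(y_k)$. If $g_{m_1-1}(y_1+1)=0$, this is the
admissibility of $J$. Otherwise put $s=n-m_1+1\geq k$. Since $\beta(y-s)-s$ is a weakly
decreasing function of $s$, and $y_1+1-k\geq y_k$, we get
\[
g_{m_1-1}(y_1+1)+k=\beta(y_1+1-s)-s+k\leq\beta(y_1+1-k)\leq\beta(y_k).
\]
Thus $h$ is the height function of a pattern $\La$.

Let $m\in J$. If the value $h_{m-1}(l_m+1)$ is attained at a subsequence, append the
position $m$ to it. Otherwise this value is $g_{m-1}(l_m+1)$, and we take the
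subsequence consisting of $m$ alone. In both cases $h_m(l_m)\geq h_{m-1}(l_m+1)+1$.
Hence $\vp(\La)\geq|J|$.
\end{proof}

\begin{thm}\label{thm:gcd}
Let $I=\Ann L(\la)$, and let $F=W(a)$ correspond to the set $B$. Then
\begin{align}
\label{ordq}
\operatorname{ord}_{u=a}\,q_{\nu,I}(u)&=\#\{m\ |\ l_m\leq a\}-G^+(l,B),\\
\label{ordd}
\operatorname{ord}_{u=0}\,\delta(u)&=d(l,B).
\end{align}
In particular, $d(l,B)$ is nonnegative and depends on $l$ only through $I$.
\end{thm}

\begin{proof}
The first formula follows from Proposition~\ref{prop:eig}, \eqref{ord} and
Lemma~\ref{lem:max}. The eigenvalue of $\Phi(u)$ on $\xi_{\La^0}\ot\xi$ is
$p_{\La^0}(u+a)/q_{\nu,I}(u+a)$. Its order at $0$ is $G^+(l,B)-\vp(\La^0)$, which
equals
\[
G^+(l,B)-\#\{m\ |\ l_m\in\{b_1,\dots,b_{m-1}\}\ \text{ or }\ l_m\leq b_m\}.
\]
Applying $\omega$, we find that the order of the eigenvalue of $\Psi(u)$ is
\[
G^-(l,B)-\#\{m\ |\ l_m\in\{b_{m+1},\dots,b_n\}\ \text{ or }\ l_m\geq b_m\}.
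\]
A position of $l_B$ belongs to both of these sets if its letter is in $B$, and to
exactly one of them otherwise. So the sum of the two orders is \eqref{defd}.
\end{proof}

\begin{cor}\label{cor:sep}
A primitive ideal $I$ of $\U(\gl_n)$ is determined by its central character and the
polynomials $q_{\nu,I}(u)$.
\end{cor}

\begin{proof}
The central character gives the multiset of the letters of $l$. So by \eqref{ordq} we
know $G^+(l,B)$ for all $B$. Let $B$ consist of $a,a-1,\dots,a-k+1$ and of $n-k$
smaller numbers which lie below all letters of $l$ in $a+\ZZ$. A set of positions is
then admissible if and only if its letters are $\leq a$ and it contains no decreasing
subsequence of length $k+1$. By Greene's theorem~\cite{g}, $G^+(l,B)$ is the number of
boxes in the first $k$ rows of the insertion tableau of the subword formed by the
letters $\leq a$. These numbers, for all $a$ and $k$, determine the tableaux in
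Joseph's theorem.
\end{proof}

\begin{prop}\label{prop:part}
The conditions {\rm(iii)} and {\rm(iv)} of Theorem~\ref{thm:main} are equivalent.
\end{prop}

\begin{proof}
For a nonempty decreasing subsequence $C$ of $l_B$ put
\[
z^+(C)=\#\{b\in B\setminus C\ |\ b>\min C\},\qquad
z^-(C)=\#\{b\in B\setminus C\ |\ b<\max C\},
\]
and $e^\pm(C)=|C\setminus B|-z^\pm(C)$. Note that $e^+(C)=|C|-\beta(\min C)$.
We first show that
\begin{equation}\label{dual}
t-G^\pm(l,B)=\max\ \sum_j e^\pm(C_j),
\end{equation}
where the maximum is over all families, possibly empty, of disjoint decreasing
subsequences $C_j$. By symmetry it is enough to take the upper sign. An admissible
set omits at least $e^+(C)$ positions of $C$, so \eqref{adm} gives the
inequality $\geq$.

For the opposite inequality, append to $l_B$ a block of $n$ letters $b_1$, then a
block of $n$ letters $b_2$, and so on up to $b_n$. A weakly increasing subsequence of
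the new word meets at most one block. So a union of $n$ such subsequences has at most
$n^2$ elements if it misses a block, and at most $n^2+G^+(l,B)$ elements otherwise.
The Greene--Kleitman theorem~\cite{gk} says that in a finite poset the greatest size
of a union of $n$ antichains is the minimum of $\sum_j\min\{|K_j|,n\}$ over all
partitions into chains $K_j$. Hence the new word has a partition into decreasing
subsequences $K_j$ with
\[
\sum_{|K_j|>n}(|K_j|-n)\geq t-G^+(l,B).
\]
If $|K_j|>n$, then the part $C_j$ of $K_j$ which lies in $l_B$ is nonempty, and the
rest of $K_j$ has at most $n-\beta(\min C_j)$ letters. So $|K_j|-n\leq e^+(C_j)$,
which proves \eqref{dual}.

Call a letter of $l_B$ {\it exterior\/} if it is not in $B$. There are $o=t-t_0$
exterior letters, counted with multiplicities. By \eqref{defd}, the sum of the two
maxima in \eqref{dual} is $o-d(l,B)$.

Suppose that (iii) holds. We cut from each part $C$ of the partition with
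$C\setminus B\ne\emptyset$ an initial segment $C^+$ and a final segment $C^-$ so that
\[
e^+(C^+)+e^-(C^-)=|C\setminus B|,
\]
where an empty segment contributes zero. In the case (a) the set $B\setminus C$ is
nonempty, and each element of $C\setminus B$ lies above or below all of it. Let $C^+$
and $C^-$ consist of all letters of $C$ which lie above and below $B\setminus C$,
respectively. Then $z^\pm(C^\pm)=0$. In the case (b) let $C^+$ end at
$\min(C\setminus B)$ and let $C^-$ start at $\max(C\setminus B)$. Then both contain
$C\setminus B$, and $z^+(C^+)+z^-(C^-)=|B\setminus C|=|C\setminus B|$. Summing over
the parts gives $d(l,B)\leq0$, and so $d(l,B)=0$.

Conversely, let $d(l,B)=0$. Choose families $C_1,\dots,C_r$ and $D_1,\dots,D_s$ at
which the two maxima are attained, with all $e^+(C_i)$ and $e^-(D_j)$ positive. Then
\begin{equation}\label{count}
o=\sum_i|C_i\setminus B|+\sum_j|D_j\setminus B|-\sum_i z^+(C_i)-\sum_j z^-(D_j).
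\end{equation}
There are two cases. Suppose first that $\min C_i>\max D_j$ for all $i$ and $j$. Then
all these subsequences are disjoint. By \eqref{count} they cover all exterior letters,
and all $z^+(C_i)$ and $z^-(D_j)$ vanish. So each of them satisfies (a). The remaining
letters belong to $B$, and we take them as parts of length one. This gives (iii).

In the second case, number the subsequences so that $c=\min C_1$ is the least of the
$\min C_i$ and $c'=\max D_1$ is the greatest of the $\max D_j$. Then $c\leq c'$. Let
$Z$ be the set of elements of $B$ which do not occur in $l$. Each element of $Z$ is
greater than $c$ or less than $c'$, so
\[
z^+(C_1)+z^-(D_1)\geq|Z|\geq n-t_0\geq o.
\]
Each of the first two sums in \eqref{count} is at most $o$. Hence all these
inequalities are equalities, and we obtain the following.
\begin{itemize}
\item Each of the two families covers all exterior letters, and
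$z^+(C_i)=z^-(D_j)=0$ for $i,j>1$.
\item We have $t=n$, and no element of $B$ occurs twice in $l$.
\item No element of $Z$ lies between $c$ and $c'$. A letter of $l$ which belongs to
$B$ lies in $C_1$ if it is $\geq c$, and in $D_1$ if it is $\leq c'$.
\end{itemize}
Suppose that $r>1$. An element $b\in B$ with $b\geq\min C_2$ would lie in both $C_2$
and $C_1$, which is impossible. So the letters of $C_2$ exceed $b_1$. They are exterior
and therefore lie in the $D_j$, whence $c'>b_1$. But then $z^-(D_1)\geq|Z|=o$, which
contradicts $e^-(D_1)>0$. Thus $r=1$, and in the same way $s=1$.

So $C_1$ and $D_1$ both contain all exterior letters. Fix one of them, say $y$; it
exists since $e^+(C_1)>0$. All letters $\geq y$ lie in $C_1$ and all letters $\leq y$
lie in $D_1$. Therefore the whole word $l$ is decreasing. Its exterior letters lie in
the interval $[c,c']$, which does not meet $Z$. So $l$ satisfies (b), and (iii) holds
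with a single part.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:many}}
\label{sec:proof}

We keep the notation \eqref{FW}.

\begin{lem}\label{lem:flip}
If $M=F$, then $\Phi(0)$ and $\Psi(0)$ are nonzero multiples of the flip
$P\in\End F\ot\End F$.
\end{lem}

\begin{proof}
This is known \cite{nt}, but it also follows quickly from the above. Here $l_m=b_m$
and $\vp(\La^0)=n$. If $\vp(\La)=n$, then $h_m(b_m)\geq m$ for all $m$ by \eqref{chain}.
So $b_m\leq x_{mm}\leq x_{m+1,m}\leq\dots\leq x_{nm}=b_m$, and $\La=\La^0$.
By Proposition~\ref{prop:eig} and \eqref{ord}, $\langle\Phi(0)\rangle$ is a nonzero
multiple of the projection onto $\xi_{\La^0}$. This projection is $\langle P\rangle$,
and Lemma~\ref{lem:inj} applies. The claim for $\Psi(0)$ is the same claim
for $F^\omega$.
\end{proof}

Let $M_1,\dots,M_k$ be simple modules and $A_j=\U/\Ann M_j$. Denote the image of the
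Yangian in $A_1\ot\cdots\ot A_k$ by $\Yc(M_1,\dots,M_k)$. Let $\Phi_j(u)$ and
$\Psi_j(u)$ be the operators for the pair $M_j,F$. Consider the elements
\[
\Phi=\Phi_1(0)\cdots\Phi_k(0),\qquad\Psi=\Psi_k(0)\cdots\Psi_1(0)
\]
of $\End F\ot A_1\ot\cdots\ot A_k$, and regard $\End F$ as a subalgebra of this algebra.

\begin{prop}\label{prop:inv}
The algebra $\Yc=\Yc(F,M_1,\dots,M_k)$ contains $\Phi\cdot\End F$ and
$\End F\cdot\Psi$. If $d(l,B)=0$ for a word $l$ of each $M_j$, then
\[
\Yc=\End F\ot\Yc(M_1,\dots,M_k).
\]
\end{prop}

\begin{proof}
Put $M_0=F$ and $L(v)=(v+E^{M_0})\cdots(v+E^{M_k})$. The entries of this matrix lie
in $\Yc[v]$. Take an auxiliary copy of $(\C^n)^{\ot N}$, and in it the subspace $W$,
identified with $F$ as a vector space. Factors which differ both in the auxiliary
index and in the module commute. Hence
\[
X(u)=L_N(c_N-a-u)\cdots L_1(c_1-a-u)\big|_W=S_0(u+a)\cdots S_k(u+a),
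\]
where $S_j$ acts in $W$ and $M_j$. We have $X(u)\in\End W\ot\Yc[u]$ with the leading
coefficient $\pm1$, so $X(u)$ is invertible in $\End W\ot\Yc((u^{-1}))$. This algebra
contains the field $\C(u)$. By \eqref{Phi} and Corollary~\ref{cor:unit}, the polynomials
\[
\Phi_0(u)\,\Phi_1(u)\cdots\Phi_k(u)\qquad\text{and}\qquad
\Psi_k(u)\cdots\Psi_1(u)\,\Psi_0(u),
\]
formed with the auxiliary copy of $F$, are multiples of $X(u)$ and $X(u)^{-1}$ by
elements of $\C(u)$. So their coefficients lie in $\End W\ot\Yc$.

Put $u=0$. By Lemma~\ref{lem:flip}, $\Phi_0(0)$ and $\Psi_0(0)$ are nonzero multiples
of the flip $P$ of $W$ and $M_0$. Moving $P$ past the other factors replaces $W$ by
$M_0$ in them. Thus $\Phi P$ and $P\,\Psi$ lie in $\End W\ot\Yc$, where $\Phi$ and
$\Psi$ now act in $M_0\ot\cdots\ot M_k$ and trivially in $W$. The entries of $P$ with
respect to $W$ span $\End F$. This proves the first statement.

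If all the numbers $d$ vanish, then $\Psi\Phi$ is a nonzero scalar by
Corollary~\ref{cor:unit} and \eqref{ordd}. So $\Yc$ contains
$\End F\cdot\Psi\Phi\cdot\End F=\End F$. It then contains the coefficients of the
entries of the series $(v+E^F)^{-1}L(v)$, which generate $\Yc(M_1,\dots,M_k)$.
The opposite inclusion is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (iii) and (iv) is Proposition~\ref{prop:part}. Take $k=1$ and
$M_1=M$ above. Then $\Phi:M\ot F\to F\ot M$ and $\Psi:F\ot M\to M\ot F$ are nonzero
homomorphisms.

If $d(l,B)>0$, then $\Phi\Psi=\Psi\Phi=0$. So the kernels of $\Phi$ and $\Psi$ are
nonzero proper submodules, and both (i) and (ii) fail. If $d(l,B)=0$, then
$\Yc(F,M)=\End F\ot A$, so $F\ot M$ is irreducible. In this case $\Phi$ is an
isomorphism, and $M\ot F$ is irreducible too.

For the last statement, observe that $\End F\cdot X=F\ot M$ for every nonzero
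$\gl_n$-submodule $X$ of $F\ot M$. Indeed, the left hand side has the form $F\ot M'$,
where $M'$ is a nonzero submodule of $M$. Now let $X$ be a nonzero Yangian submodule.
By Proposition~\ref{prop:inv} it contains $\Phi\cdot\End F\cdot X$, which is the image
of $\Phi$. So this image is the smallest nonzero submodule. Also, $X$ contains
$\End F\cdot\Psi X$, which is all of $F\ot M$ unless $\Psi X=0$. So the kernel of $\Psi$
is the largest proper submodule.
\end{proof}

For Theorem~\ref{thm:many}(ii) we need one more fact.

\begin{prop}\label{prop:two}
If $M$ and $M'$ are infinite-dimensional simple modules, then $\Yc(M,M')$ is a proper
subalgebra of $\U/\Ann M\ot\U/\Ann M'$.
\end{prop}

\begin{proof}
By Joseph's theorem we can choose $\la$ with $\Ann L(\la)=\Ann M$ so that
$\la_1-\la_2$ is not a nonnegative integer. Indeed, if the letters of a word of $M$
lie in several classes modulo $\ZZ$, shuffle the subwords so that $l_1-l_2\notin\ZZ$.
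If they lie in one class, the insertion tableau is not a single column, as $M$ is
infinite-dimensional. A recording tableau with $1$ and $2$ in the first row then gives
a word with $l_1\leq l_2$. Choose $\la'$ for $M'$ in the same way.

Let $X\subset L(\la)\ot L(\la')$ be the sum of the weight spaces with the weights
$\la+\la'-j(\ve_1-\ve_2)$, $j\geq0$. It is the tensor product of two simple Verma
modules over $\gl_2$. We realize it as $\C[x,y]$, where in the first factor
\[
E_{11}=\la_1-x\partial_x,\quad E_{12}=\partial_x,\quad
E_{21}=(\la_1-\la_2)\,x-x^2\partial_x,\quad E_{22}=\la_2+x\partial_x,
\]
and the second factor is given by the same formulas with $y$ and $\la'$.

Suppose that an element of $\Y(\gl_n)$ acts in $L(\la)\ot L(\la')$ as $E_{12}\ot1$.
Write it in a Poincar\'e--Birkhoff--Witt basis in which the $t^{(r)}_{ij}$ with $i>j$,
$i\geq3$ stand on the left and those with $i<j$, $j\geq3$ stand on the right. The latter
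annihilate $X$, and nontrivial products of the former map $X$ to the sum of the other
weight spaces. The $t_{ii}^{(r)}$ with $i\geq3$ act in $X$ by scalars, and the
$t^{(r)}_{ij}$ with $i,j\leq2$ act as in the $\Y(\gl_2)$-module $X$. It follows that
$\partial_x$ belongs to the algebra $\mathcal D$ of differential operators which is the
image of $\Y(\gl_2)$.

By \eqref{mon}, $\mathcal D$ is generated by the diagonal copy of $\gl_2$ and the
operators $K_{ij}=\sum_{s=1}^2E_{is}\ot E_{sj}$. The sum $K_{11}+K_{22}$ is expressed
through the diagonal Casimir element, while $K_{11}-K_{22}$ and $K_{21}$ are obtained
from $K_{12}$ by commutators with $\gl_2$. So $\mathcal D$ is generated by the diagonal
$\gl_2$ and
\[
K_{12}=-(x-y)\,\partial_x\partial_y+\la_1\partial_y+\la'_2\,\partial_x .
\]
Put $z=x-y$ and $c=\la_1-\la'_2+1$. The diagonal $\gl_2$ preserves $z^s\,\C[x,y]$ for
every $s\in\C$. For a polynomial $f$ we have
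\[
K_{12}(z^sf)\equiv s(s-c)\,z^{s-1}f\mod z^s\,\C[x,y].
\]
So if $c\ne0$, then $\mathcal D$ preserves $z^c\,\C[x,y]$. If $c=0$, differentiation in
$s$ at $s=0$ shows that $\mathcal D$ preserves $\C[x,y]+\C[x,y]\log z$. Neither space is
stable under $\partial_x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose that a finite-dimensional factor is separated from an adjacent factor. Then the
corresponding element $\Phi(0)$ is invertible in $A_1\ot\cdots\ot A_k$. It gives an
isomorphism of \eqref{ten} with the product in which these two factors are interchanged,
and it conjugates the two images of the Yangian.

If \eqref{ten} is irreducible, then so is the product of any two adjacent factors. By
Theorem~\ref{thm:main}, a finite-dimensional factor can therefore be interchanged with
a neighbour, and the new product is again irreducible. Moving it step by step in either
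direction, we see that it is separated from every other factor. If \eqref{hom} is
surjective, the same conclusion holds. Indeed, the $M_j$ have only scalar endomorphisms,
so \eqref{ten} is a simple module over $A_1\ot\cdots\ot A_k$.

Thus in both parts we may assume that each finite-dimensional factor is separated from
all the others. Move the finite-dimensional factors $F_1,\dots,F_r$ to the left, keeping
the order of the remaining factors $M'_1,\dots,M'_s$. Applying
Proposition~\ref{prop:inv} $r$ times, we find that the image of the Yangian becomes
\[
\End F_1\ot\cdots\ot\End F_r\ot\Yc(M'_1,\dots,M'_s).
\]
So the submodules are exactly the spaces $F_1\ot\cdots\ot F_r\ot X$, where $X$ is a
submodule of $M'_1\ot\cdots\ot M'_s$. This proves (i). If $s\leq1$, the image is the
whole algebra. If $s\geq2$, then $\Yc(M'_1,\dots,M'_s)$ is contained in the tensor
product of $\Yc(M'_1,M'_2)$ with the algebras $\U/\Ann M'_j$, $j\geq3$. This is a proper
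subalgebra by Proposition~\ref{prop:two}, and (ii) follows.
\end{proof}

\begin{remark}\label{rem:two}
For two infinite-dimensional factors no criterion in terms of annihilators exists. Let
$n=2$, and take words $l$ and $l'$ with $l_1-l_2\notin\ZZ$, $l'_1-l'_2\notin\ZZ$ and
$l_1-l'_2=1$. Then $c=1$ in the proof of Proposition~\ref{prop:two}, so
$(x-y)\,\C[x,y]$ is a proper submodule of $L(\la)\ot L(\la')$. Interchanging $l_1$ and
$l_2$ does not change $\Ann L(\la)$. But after this none of the differences
$\la_1-\la_2$, $\la'_1-\la'_2$, $\la_1-\la'_2$, $\la'_1-\la_2$ is an integer, and the
product is irreducible by Tarasov's theorem; see \cite[Section~3.3]{m:yc}.
\end{remark}

\end{document}
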